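# Complete integrability and completeness of the integrals for the Kontsevich system and noncommutative dimer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the noncommutative dimer system of every minimal bipartite graph on a torus is algebraically completely integrable for matrices of every size. We also prove that its spectral Hamiltonians are the only integrals: in the Goldman Lie algebra, they and the centre span the centralizer of any noncentral one of them. Both results hold for Kontsevich's non-abelian ODE. For that system we determine all Laurent polynomial integrals and symmetries, proving the conjectures of Wolf and Efimovskaya.

## 1. Introduction

Let $A=\mathbb C\langle u^{\pm1},v^{\pm1}\rangle$, and let $\pi:A\to A_\natural=A/[A,A]$ be the projection. The Kontsevich system is the derivation
$$Du=uv-uv^{-1}-v^{-1},\qquad Dv=-vu+vu^{-1}+u^{-1}.$$
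It annihilates $c=uvu^{-1}v^{-1}$ and commutes with the birational map $\Phi(u,v)=(uvu^{-1},\,u^{-1}+v^{-1}u^{-1})$. Kontsevich conjectured that $D$ and $\Phi$ are integrable. Wolf and Efimovskaya [WE] found the Lax matrix
$$L(\lambda)=\begin{pmatrix}v^{-1}+u&\lambda v+v^{-1}u^{-1}+u^{-1}+1\\ v^{-1}+\lambda^{-1}u&v+v^{-1}u^{-1}+u^{-1}+\lambda^{-1}\end{pmatrix}.$$
Arthamonov [Ar] showed that $D$ is Hamiltonian, with Hamiltonian $h=u+v+u^{-1}+v^{-1}+u^{-1}v^{-1}$, and that the elements $\pi(h^k)$ commute.

Following [MS], a system on a free algebra is called integrable if it has infinitely many symmetries or integrals. This leaves two basic questions. Are there *enough* integrals to solve the system for $N\times N$ matrices? Are the known integrals *all* the integrals? We answer both, for $D$ and for all noncommutative dimer systems.

### The systems

**Case (D).** Let $\Gamma$ be a minimal (also called consistent) bipartite graph on $\mathbb R^2/\mathbb Z^2$, with Newton polygon $\Delta$. Every convex lattice polygon occurs [GKe]. A rank $N$ local system $\rho$ on $\Gamma$ consists of $N$-dimensional spaces at the vertices and isomorphisms $\rho_e:V_w\to V_b$ along the edges, from white to black.

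Fix lifts of the vertices to the plane, and let $e$ lift to an edge from $w$ to $b+m_e$. Write $z^m=x^{m_1}y^{m_2}$. For a zigzag path $\alpha$, let $[\alpha]\in\mathbb Z^2$ be its class and $2l_\alpha$ its length. Put
$$K_\rho=\sum_e z^{m_e}\rho_e,\qquad P_\rho=\det K_\rho,\qquad Q_{\rho,\alpha}(t)=\det\bigl(1-(-1)^{l_\alpha}t\,\rho(\alpha)\bigr).$$
Kasteleyn signs are absorbed in $\rho$.

Gluing an annulus to $\Gamma$ along each zigzag gives the oriented conjugate surface $\Sigma$. Let $\mathfrak g$ be its Goldman Lie algebra, spanned by free homotopy classes of loops. Let $M_N$ be its $GL_N$ character variety, with the Goldman Poisson structure. The *spectral map* is
$$\chi(\rho)=\bigl(P_\rho \bmod \mathbb C^*,\ (Q_{\rho,\alpha})_\alpha\bigr).$$
Its target $B_N$ is described in §2.4.

Each vertex $\sigma$ of $\Delta$ comes from a unique perfect matching. Let $K_\sigma$ be the corresponding part of $K$. Expanding in closed walks gives
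$$\operatorname{tr}\log(K_\sigma^{-1}K)=\sum_m H_{\sigma,m}z^m,\qquad H_{\sigma,m}\in\mathfrak g.$$
Let $\mathcal H\subset\mathfrak g$ be spanned by all $H_{\sigma,m}$ and all powers $\alpha^k$, $k\in\mathbb Z$, of zigzags.

**Case (K).** For the Kontsevich system, put $\mathfrak g=A_\natural$ and $M_N=GL_N^2/\!/GL_N$. Let $\chi$ record the characteristic polynomial of $L(\lambda)$. Let $\mathcal H$ be spanned by the coefficients in $\lambda$ of $\pi(\operatorname{tr}L(\lambda)^m)$, $m\ge0$.

### Results

**Theorem A (complete integrability).** *In both cases, let $N\ge2$, and let $g$ be the genus of the general spectral curve $C$.*

1. *The map $\chi:M_N\to B_N$ is dominant, and $M_N$ is birational over $B_N$ to the family of varieties $\operatorname{Pic}^{g-1}(C)$.*
2. *Functions on $B_N$ Poisson commute. Their Hamiltonian fields are translation invariant on $\operatorname{Pic}^{g-1}(C)$ and span its tangent space. General fibres of $\chi$ are Lagrangian in symplectic leaves.*
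3. *In case (D), assume $N\ge4$. If $H\in\mathbb C[B_N]$ is not a Casimir, every rational first integral of its flow belongs to $\mathbb C(B_N)$.*

**Theorem B (completeness).** *In both cases, the centralizer in $\mathfrak g$ of any noncentral element of $\mathcal H$ is exactly $\mathcal H$. In particular, $\mathcal H$ is a maximal abelian subalgebra.*

**Theorem C (the Kontsevich system).**

1. *For $N\times N$ matrices with $N\geq2$, $D$ is a linear flow, and $\Phi$ is a translation, on the Picard varieties of the general spectral curves. These have genus $1+N(N-1)/2$.*
2. *The kernel of $D$ on $A_\natural$ is $\mathcal H$. Its associated graded space for word length has dimension $2\lfloor m/2\rfloor+1$ in degree $2m$, and is zero in odd degrees.*
3. *The kernel of $D$ on $A$ is $\mathbb C[c^{\pm1}]$.*
4. *The derivations of $A$ commuting with $D$ are exactly the Hamiltonian derivations of elements of $\mathcal H$. They commute with each other. If $S_k$ is the space of those whose values on $u,v$ have word length at most $k$, then*
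$$\dim S_{4n}=2n^2,\quad \dim S_{4n+1}=2n^2+2n,$$
$$\dim S_{4n+2}=2n^2+2n+1,\quad \dim S_{4n+3}=2n^2+4n+1.$$

### Previous results

Wolf and Efimovskaya checked by computer that $L$ generates all trace integrals of degree at most 12. They conjectured the formulas in C(4), checked them for $k\le16$, and found no integrals in $A$ outside $\mathbb C[c^{\pm1}]$. The completeness question is raised again in [Ar]. The commuting functions $\operatorname{tr}h^k$ of [Ar], and their recent variants in [AF], give at most $N$ independent Hamiltonians, whereas Liouville integrability requires $1+N(N-1)/2$. Kontsevich [Ko] showed that $\Phi$ preserves the conjugacy class of $L(\lambda)$.

For dimers of rank one, complete integrability is due to Goncharov and Kenyon [GKe], with the spectral transform of [KO, Fo]. Its mirror-symmetric description [TWZ] makes A(1) plausible in higher rank. Noncommutative dimer systems were introduced by Goncharov and Kontsevich [GKo], with a different definition of the Hamiltonians. Involutivity of spectral invariants of noncommutative networks was proved in [Ov, AOS]. Apart from that involutivity, Theorems A–C are, to my knowledge, new.

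The main idea for Theorem B is to use all ranks at once. An integral in $\mathfrak g$ gives a regular function of the spectral curve in every large rank, and these functions are additive under unions of curves. We classify such additive functions in §6.

## 2. Preliminaries

### 2.1. Minimal graphs

We use only the following standard properties [Gu, §3; IU; GKe].

- **(G1)** The exponents $m_{\mathsf M}=\sum_{e\in\mathsf M}m_e$ of the perfect matchings $\mathsf M$ have convex hull $\Delta$. Each vertex of $\Delta$ comes from one matching. The graph has $2\operatorname{Area}\Delta$ faces.
- **(G2)** For a side of lattice length $k$, the symmetric difference of the matchings at its ends consists of $k$ disjoint zigzags of the same primitive class, parallel to that side. Every zigzag arises from exactly one side.

In particular, the two zigzags through an edge belong to different sides. An $N$-regular bipartite multigraph is a union of $N$ perfect matchings. Hence $P_\rho$ is supported in $N\Delta$, and each vertex coefficient has the form $\pm\prod_{e\in\mathsf M}\det\rho_e\ne0$.

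The *discrete Abel map* $\mathbf d$ of [Fo] assigns a formal sum of zigzags to each vertex and face of the lifted graph. If $\alpha$ passes through the corner of a face $f$ at $b$, respectively at $w$, then
$$\mathbf d(b)=\mathbf d(f)+\alpha,\qquad\text{respectively}\qquad \mathbf d(w)=\mathbf d(f)-\alpha .$$
Normalize it to have degree zero on faces. Then
$$\mathbf d(\,\cdot+m)=\mathbf d(\cdot)-\sum_\alpha n_\alpha(m)\,\alpha,\tag{1}$$
where $n_\alpha$ is, up to sign, intersection with $[\alpha]$. Summing over a matching gives $n_\alpha(m_{\mathsf M})=\text{const}-|\mathsf M\cap\alpha|$. So $n_\alpha$ is the primitive *inner* normal of the side of $\alpha$.

### 2.2. Goldman brackets

For $a\in\mathfrak g$, let $\operatorname{tr}_Na$ be its trace function on $M_N$. The map $\operatorname{tr}_N$ preserves brackets [Go]. At an irreducible $\rho$, the Poisson tensor is the map
$$H_1(\Sigma;\operatorname{End}\rho)\cong H^1(\Sigma,\partial\Sigma;\operatorname{End}\rho)\longrightarrow H^1(\Sigma;\operatorname{End}\rho)\tag{2}$$
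given by Poincaré duality [Go, GHJW]. The centre of $\mathfrak g$ is spanned by the integer powers of the boundary loops ([Ka], and [Wa] for the pair of pants).

If $a\ne0$, then $\operatorname{tr}_Na\ne0$ for all large $N$. Indeed, free groups are conjugacy separable, so a character of a finite quotient detects $a$. Adding a trivial representation shows that $\operatorname{tr}_{N+1}a=0$ implies $\operatorname{tr}_Na=0$.

For a cyclic word $a$ in $u,v$, let $\partial_ua$ be the sum of its rotations beginning with $u$ minus the sum of those ending with $u^{-1}$. Define $\partial_va$ likewise, and put
$$D_au=u\,\partial_va,\qquad D_av=-v\,\partial_ua.\tag{3}$$
These are the Hamiltonian derivations of [Ar], and $D=D_h$. They give the standard action [KK] of the Goldman Lie algebra of a one-holed torus on $A$. Thus $\{a,a'\}=\pi(D_aa')$ and $[D_a,D_{a'}]=D_{\{a,a'\}}$.

### 2.3. The Kontsevich system as a dimer system

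Consider
$$K=\begin{pmatrix}1&1-yv&x^{-1}u\\ y^{-1}&u^{-1}-x&v^{-1}\\ 1&-u^{-1}&1\end{pmatrix}.$$
Rows are black vertices and columns are white vertices. The eleven monomials, numbered in reading order, are the edges. We write closed walks as edge sequences starting at a white vertex. The faces
$$(1,3,6,5),\ (2,1,9,10),\ (3,4,11,9,5,7),\ (4,2,7,8),\ (8,6,10,11)$$
make this a torus graph. Its zigzags are as follows.

| zigzag | edges | $z^{[\alpha]}$ | $n_\alpha$ | monodromy |
|---|---|---|---|---|
| $\alpha_1$ | 6, 5, 9, 10 | $y$ | $(1,0)$ | $-1$ |
| $\alpha_2$ | 10, 11, 4, 2 | $1/x$ | $(0,1)$ | $-1$ |
| $\alpha_3$ | 2, 1, 5, 7 | $1/(xy)$ | $(-1,1)$ | $-1$ |
| $\alpha_4$ | 7, 8, 11, 9, 1, 3 | $x/y$ | $(-1,-1)$ | $1$ |
| $\alpha_5$ | 3, 4, 8, 6 | $xy$ | $(1,-1)$ | $-uv^{-1}u^{-1}v$ |

Properties (G1) and (G2) hold by inspection, with $\Delta$ the Newton polygon of
$$W=x+y+x^{-1}+y^{-1}+(xy)^{-1}.$$

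Capping $\alpha_1,\dots,\alpha_4$ turns $\Sigma$ into a one-holed torus. The unsigned weights map its fundamental group onto $\langle u,v\rangle$, hence isomorphically. Capping and twisting by signs respect Goldman brackets. So the variety $M_N$ of case (K) is the Poisson subvariety of dimer local systems with the first four monodromies prescribed by the table.

Eliminating the $(3,3)$ entry gives
$$P_\rho=\det\begin{pmatrix}1-x^{-1}u&1+x^{-1}-yv\\ y^{-1}-v^{-1}&u^{-1}+v^{-1}u^{-1}-x\end{pmatrix}.\tag{4}$$
Put $\lambda=-xy$ and $\mu=x+y^{-1}$. Multiplying $L-\mu$ on the left by $\left(\begin{smallmatrix}1&-1\\1&-\lambda\end{smallmatrix}\right)$ gives the matrix in (4), with its first column negated and its rows multiplied by $\mu$ and $1-\lambda$. Therefore
$$P_\rho=(-\mu)^N\det\bigl(1-\mu^{-1}L(\lambda)\bigr).\tag{5}$$

### 2.4. Spectral curves

Let $Y_0$ be the minimal resolution of the toric surface of $\Delta$.

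In case (D), put $Y=Y_0$. Let $\partial Y$ be its toric boundary and $\Lambda$ the divisor class of $\Delta$.

In case (K), let $Y$ be the blowup of $Y_0$ at the point $z^{[\alpha_i]}=-1$ of the boundary component of $\alpha_i$, for $i=1,\dots,4$. Call the exceptional curves $E_i$. Let $\partial Y$ be the strict transform of the boundary, and put $\Lambda=\partial Y=-K_Y$. This divisor is a cycle of six $(-2)$-curves and one $(-1)$-curve, the latter belonging to $\alpha_5$. So $Y$ is a weak del Pezzo surface of degree one.

In both cases, regard $\mathcal R_N=H^0(Y,N\Lambda)$ as a space of Laurent polynomials supported in $N\Delta$. We use the following notation:

- $\mathcal R_N^\circ\subset\mathcal R_N$ consists of the polynomials with nonzero vertex coefficients.
- $\mathcal I_N\subset\mathcal R_N$ consists of those supported in the interior of $N\Delta$.
- $X=\operatorname{Proj}\bigoplus_N\mathcal R_N$, and $S\subset X$ is the image of the nodes of $\partial Y$.

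Thus $\mathcal R_N^\circ$ consists of the sections vanishing nowhere on $S$. The system $|N\Lambda|$ has no base points for $N\ge2$ and embeds $X$ for $N\ge3$; for case (K) see [Do, §8.3].

In case (D), $X$ is smooth outside $S$. In case (K), $S$ is one point, and there is exactly one other singularity. To see this, note that a $(-2)$-curve outside $\partial Y$ must be a component of a reducible level curve of $W$. The polygon $\Delta$ has only one Minkowski decomposition, and the side polynomials force the factorization to be
$$W+1=(1+xy)(1+x+y)/(xy).$$
The curve $E=\{1+x+y=0\}$ is therefore the only such $(-2)$-curve. It contracts to an $A_1$ point, and it meets $E_1,E_2,E_4$ once each and misses $E_3$.

Let $B_N$ consist of the pairs $(P\bmod\mathbb C^*,(Q_\alpha))$ such that:

- $P\in\mathcal R_N^\circ$, $\deg Q_\alpha=N$ and $Q_\alpha(0)=1$;
- the part of $P$ on each side is a monomial times the product of the $Q_\alpha(z^{[\alpha]})$ belonging to that side.

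In case (K), $B_N=\mathcal R_N^\circ/\mathbb C^*$. In case (D), the $Q_\alpha$ satisfy the single condition that their leading coefficients have product 1, and the interior coefficients of $P$ are free. So $B_N$ is always smooth and irreducible, and it is finite and surjective over $\mathcal R_N^\circ/\mathbb C^*$.

A point of $B_N$ defines a curve $C=\{P=0\}\subset Y$ with divisors $Z_\alpha$ of degree $N$. The divisor $Z_\alpha$ is cut out by $Q_\alpha$ on the boundary component of $\alpha$, except that $Z_{\alpha_i}=C\cap E_i$ for $i\le4$ in case (K). For all curves used below these divisors are Cartier. Those belonging to different sides are disjoint, and
$$\operatorname{div}_Cz^m=\sum_\alpha n_\alpha(m)Z_\alpha.\tag{6}$$
For $N\ge2$, the general $C$ is smooth and connected, and $Z=\sum Z_\alpha$ is reduced. Riemann–Roch and adjunction give
$$\dim B_N=\tfrac12(N^2\Lambda^2+N\Lambda\cdot\partial Y),\qquad g=1+\tfrac12(N^2\Lambda^2-N\Lambda\cdot\partial Y).$$
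Using (G1) in case (D), we obtain in both cases
$$\dim B_N+g=N^2\Lambda^2+1=\dim M_N.\tag{7}$$

## 3. The inverse spectral map

The following construction is a matrix version of Fock's [Fo].

Fix a point of $B_N$, and regard $\mathbf d$ as divisor-valued by replacing $\alpha$ with $Z_\alpha$. Call a line bundle $\mathcal G$ of degree $g-1$ on $C$ *admissible* if $\mathcal G(\mathbf d(f))$ has no cohomology for every face $f$. By (1) and (6), these are finitely many open conditions. A general bundle on an integral curve satisfies them. For admissible $\mathcal G$, put
$$V_b=H^0(C,\mathcal G(\mathbf d(b))),\qquad V_w=H^1(C,\mathcal G(\mathbf d(w))).$$

Let $e=wb$ be a lifted edge. Let $\alpha$ be the lifted zigzag traversing it from $w$ to $b$, and $\beta$ the other one. Then
$$\mathcal G(\mathbf d(b))/\mathcal G(\mathbf d(w))=\Pi_\alpha\oplus\Pi_\beta,$$
where the summands are $N$-dimensional spaces of principal parts along $Z_\alpha$ and $Z_\beta$. The space $\Pi_\alpha$ is the same for all edges of $\alpha$, because the zigzags crossing $\alpha$ have divisors disjoint from $Z_\alpha$.

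By admissibility, the restriction $r_\alpha:V_b\to\Pi_\alpha$ and the connecting map $j_\alpha:\Pi_\alpha\to V_w$ are isomorphisms. Exactness gives $j_\alpha r_\alpha+j_\beta r_\beta=0$. Define
$$\tilde\rho_e=(j_\alpha r_\alpha)^{-1}=-(j_\beta r_\beta)^{-1}.\tag{8}$$
By (1) and (6), multiplication by $z^m$ makes this local system $\mathbb Z^2$-equivariant. It descends to a local system $\rho=\Psi(C,\mathcal G)$ on $\Gamma$, with $\tilde\rho_e=z^{m_e}\rho_e$.

Along $\alpha$, parallel transport acts on $\Pi_\alpha$ alternately by $1$ and $-1$. Hence
$$\rho(\alpha)\ \text{ is multiplication by }\ (-1)^{l_\alpha}z^{-[\alpha]}\ \text{ on }\Pi_\alpha.\tag{9}$$
So $Q_{\rho,\alpha}=Q_\alpha$. In case (K), the first four monodromies are the prescribed scalars. In both cases $\rho\in M_N$.

Now let $C$ be smooth. Serre duality gives $V_w^*=H^0(\omega_C\otimes\mathcal G^{-1}(-\mathbf d(w)))$, with $\langle\phi,j_\alpha\nu\rangle=\operatorname{Res}_{Z_\alpha}\nu\phi$. Let $\psi$ be the row vector sending an element of $\bigoplus_b V_b$ to the corresponding rational section of $\mathcal G$. Let $\psi^*=\sum_{w,i}\zeta_{w,i}\otimes\phi_{w,i}$ be the column vector defined by dual bases of the spaces $V_w$ and $V_w^*$.

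**Lemma 1.** *On $C$ we have $\psi K_\rho=0$ and $K_\rho\psi^*=0$.*

*Proof.* For $\zeta\in V_w$, the section $\tilde\rho_e\zeta$ has principal parts $j_\alpha^{-1}\zeta$ and $-j_\beta^{-1}\zeta$. Each zigzag through $w$ enters along one edge and leaves along another, so these cancel in $\sum_{e\ni w}\tilde\rho_e\zeta$. The sum therefore lies in $H^0(\mathcal G(\mathbf d(w)))=0$.

For $\vartheta\in V_b^*$, put $\phi_e=\vartheta\circ\tilde\rho_e$. For all $s\in V_b$,
$$\operatorname{Res}_{Z_\alpha}s\phi_e=\vartheta(s)=-\operatorname{Res}_{Z_\beta}s\phi_e .$$
These equations determine the principal parts of $\phi_e$, which again cancel. So $\sum_{e\ni b}\phi_e$ lies in $H^0(\omega_C\otimes\mathcal G^{-1}(-\mathbf d(b)))=0$. ∎

**Proof of Theorem A(1).** By Lemma 1, $P$ divides $P_\rho$. They have the same Newton polygon, so they are proportional. Thus $\chi\circ\Psi$ is the projection to $B_N$. Since $P_\rho$ is irreducible, so is $\rho$.

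By cohomology and base change, $\Psi$ is a morphism on an open subset of the relative Picard variety. It is generically injective, as follows. The cokernel of $K_\rho$ has rank one on $C$, and $\psi$ identifies its generic fibre with that of $\mathcal G$. So $\rho$ determines $V_b$ as a space of rational sections. Since $N\ge2$, the bundle $\mathcal G(\mathbf d(b))$ has degree at least $g+1$. For general $\mathcal G$ it is therefore generated by $V_b$, and $\rho$ determines $\mathcal G$.

By (7), $\Psi$ is birational. By density, $\chi$ maps all of $M_N$ into $B_N$. ∎

## 4. Linearization

**Proof of Theorem A(2).** Let $C$ be smooth and $Z$ reduced. For an oriented simple closed curve $\gamma\subset C\setminus Z$, define a covector on $B_N$ by
$$\theta_\gamma(\delta P)=\int_\gamma\delta P\,\frac{dx}{xyP_y}.$$
If $\delta P\notin\mathbb CP$, the integrand is a nonzero differential with at most simple poles, so it is not exact. Hence the $\theta_\gamma$ span the cotangent space of $B_N$.

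Let $\mathcal G_t$ be the bundle whose sections are sections of $\mathcal G$ off $\gamma$ with boundary values $s_+=e^ts_-$. This is a linear flow on $\operatorname{Pic}^{g-1}(C)$, and such flows span its tangent space. We show that its velocity is the Hamiltonian vector of a multiple of $\chi^*\theta_\gamma$.

*The covector.* On the annulus of each zigzag $\alpha$, the local system $\Psi(C,\mathcal G_t)$ is described by $\Pi_\alpha$ and does not depend on $t$. Only the gluing maps across the edges vary:
$$T_e=j_\beta^{-1}j_\alpha=-r_\beta r_\alpha^{-1}.$$
Put $J_e=j_\alpha T_e^{-1}\dot T_ej_\alpha^{-1}\in\operatorname{End}V_w$. By (2), the velocity is, up to a universal sign, the Hamiltonian vector of the covector
$$\delta\rho\longmapsto\sum_e\operatorname{tr}(J_e\,\rho_e^{-1}\delta\rho_e).\tag{10}$$

Fix $\zeta\in V_w$ and $\phi\in V_w^*$. Deform $s=\tilde\rho_e\zeta$ with $t$, keeping $r_\alpha s$ fixed. Then $J_e\zeta=-j_\beta r_\beta\dot s$. The differential $\dot s\phi$ has poles only on $Z_\beta$, and it jumps by $s\phi$ across $\gamma$. The residue theorem gives, with a universal sign,
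$$\langle\phi,J_e\zeta\rangle=\pm\frac1{2\pi i}\int_\gamma(\tilde\rho_e\zeta)\,\phi .$$
Thus (10) equals $\pm\frac1{2\pi i}\int_\gamma\psi\,\delta K\,\psi^*$.

*Comparison with $\theta_\gamma$.* By Lemma 1, the rank one matrices $\psi^*\psi$ and $\operatorname{adj}K$ are proportional on $C$. So there is a nonzero rational function $\kappa$ on $C$ such that, for every variation of $K$,
$$\psi\,\delta K\,\psi^*=\kappa\,\delta P\,\frac{dx}{xyP_y}.$$
Put $\omega_e=\psi\,z^{m_e}\rho_e\,\psi^*$. Taking $\delta K=yK_y$ and $\delta K=xK_x$ gives
$$\kappa\,d\log x=\sum_e(m_e)_2\,\omega_e,\qquad -\kappa\,d\log y=\sum_e(m_e)_1\,\omega_e .$$
Each $\omega_e$ is a section of $\omega_C(Z)$. The forms $d\log x$ and $d\log y$ generate this bundle everywhere. So $\kappa$ has no poles and is constant.

By (8), the residue of $\omega_e$ at a point of $Z_\alpha$ is the trace of a rank one projector, namely $1$. At a point of $Z_\beta$ it is $-1$. Taking residues above shows that $\kappa$ does not depend on $\mathcal G$.

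It follows that every function on $B_N$ has a vertical, translation-invariant Hamiltonian field, and that these fields span the fibre directions. In particular the functions commute. The Poisson tensor annihilates a subspace of $\chi^*T^*B_N$ of dimension $\dim B_N-g$, so by (7) its rank is at most $2g$. The fibres are isotropic of dimension $g$, so they are Lagrangian. ∎

## 5. First integrals in a fixed rank

**Lemma 2.** *Let $N\ge3$. Outside a subset of $B_N$ of codimension at least two, $C$ is of one of the following types:*

1. *smooth;*
2. *irreducible with one node, lying in $(\mathbb C^*)^2$;*
3. *in case (K), a union $C'\cup E$, where $C'$ is smooth, irreducible and meets $E$ transversally in two points.*

*Each such curve carries an admissible bundle.*

*Proof.* The hyperplanes tangent to $X$ at smooth points form an irreducible variety. If it is a hypersurface, then by biduality its general member cuts a curve with a single node, at a general point of $X$. If that curve were reducible, it would be $C_1+C_2$ with $C_1\cdot C_2=1$. Put $d_i=\Lambda\cdot C_i\ge1$, so that $d_1+d_2=N\Lambda^2$. The Hodge index theorem gives
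$$C_1\cdot C_2=Nd_1-C_1^2\ge d_1d_2/\Lambda^2\ge N-1\ge2,$$
a contradiction. The only other singular members pass through the $A_1$ point in case (K). By Bertini's theorems, the general one is of type 3.

Admissible bundles exist on integral curves, so consider type 3. Every face in §2.3 touches the second white vertex $w_2$, and each $Z_\alpha$ has degree 0 or 1 on $E$. Choose $\mathcal G$ general subject to $\deg\mathcal G(\mathbf d(w_2))|_E=-1$. Each bundle $\mathcal G(\mathbf d(f))$ then has degree $-1$ or $0$ on $E$.

If the degree is $-1$, its sections vanish on $E$ and are sections of a general bundle of degree $g(C')-1$ on $C'$. So there are none. If the degree is $0$, each component has a one-dimensional space of sections, nonzero at both nodes. For a general gluing these do not match. ∎

**Lemma 3.** *Under the assumptions of A(3), the Jacobian of the generic spectral curve has no nonzero proper abelian subvariety defined over $\mathbb C(B_N)$.*

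*Proof.* First let $N\ge3$. We adapt Lefschetz's argument (compare [CG]) to show that the monodromy on $H_1(C,\mathbb Q)$ is irreducible.

The locus in $B_N$ of curves singular somewhere in $(\mathbb C^*)^2$ is irreducible. In case (K), it is dense in the part of the dual variety lying in $B_N$. In case (D), the interior of $N\Delta$ contains three noncollinear lattice points, since $N\ge4$. For fixed $(Q_\alpha)$, singularity at a given point therefore imposes three independent affine conditions on the interior coefficients. So the incidence variety is irreducible. In both cases, the vanishing cycles of the curves of type 2 form one monodromy orbit, up to sign.

Choose $0\ne R\in\mathcal I_N$. In case (K), take $R=W+1$, which vanishes at the $A_1$ point. A general line $P+tR$, $t\in\mathbb C$, in $B_N$ contains only curves of types 1 and 2. Its monodromy is generated by powers of the transvections in the vanishing cycles. Resolving the pencil gives a rational surface, whose $H^1$ vanishes. By the global invariant cycle theorem [De, 4.1.1], there are no nonzero invariant classes. Hence the vanishing cycles span $H_1(C,\mathbb Q)$.

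A nonzero invariant subspace is therefore not orthogonal to some vanishing cycle. By the Picard–Lefschetz formula it contains that cycle, and hence all of them.

The remaining case, (K) with $N=2$, is treated in §6.2. ∎

**Proof of Theorem A(3).** By A(1), $\mathbb C(M_N)$ is the function field of a torsor under the generic Jacobian. The stabilizer of a first integral is an algebraic subgroup defined over $\mathbb C(B_N)$. By A(2), its Lie algebra contains the nonzero Hamiltonian field of $H$. By Lemma 3, it is the whole Jacobian. So the integral belongs to $\mathbb C(B_N)$. ∎

**Lemma 4.** *Let $N\ge3$ and $f\in\mathbb C(B_N)$. If $f\circ\chi$ is regular on $M_N$, then $f$ is regular on $B_N$.*

*Proof.* An admissible bundle on a curve of Lemma 2 extends to nearby curves, since line bundles on curves are unobstructed. Applying $\Psi$ gives a local holomorphic map to $M_N$. It is a section of $\chi$ over the smooth curves, hence everywhere by continuity. So $f$ has no pole along any divisor, and $B_N$ is smooth. ∎

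## 6. Additive functions of spectral curves

### 6.1. Classification

Let $\mathcal O=\{Q/P:\ Q\in\mathcal R_N,\ P\in\mathcal R_N^\circ,\ N\geq 0\}$ be the semilocal ring of $X$ at $S$, and let $\mathfrak m$ be its radical. A *distribution* is a linear form $\ell$ on $\mathcal O$ vanishing on some power of $\mathfrak m$. Fix $P_0\in\mathcal R_1^\circ$, with $P_0=W$ in case (K). For $P\in\mathcal R_N^\circ$, put
$$F_\ell(P)=\ell\bigl(\log(P/P_0^N)\bigr),$$
where the logarithm is expanded at each point of $S$ and its constant term is omitted.

Multiplication of polynomials gives maps $B_N\times B_{N'}\to B_{N+N'}$. The functions $F_\ell$ are additive for this product. The next result is a converse.

**Proposition 5.** *Suppose that regular functions $f_N$ on $B_N$, given for all $N\ge N_0$, satisfy*
$$f_{N+N'}(\mathbf P\mathbf P')=f_N(\mathbf P)+f_{N'}(\mathbf P').$$
*Then there is a distribution $\ell$, independent of $N$, such that every $f_N-F_\ell$ depends only on $(Q_\alpha)$.*

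*Proof.* The fibres of the map $\mathbf P=(P,(Q_\alpha))\mapsto(Q_\alpha)$ are the affine spaces $P+\mathcal I_N$. Let $\theta(\mathbf P,R)$ be the derivative of $f_N$ in the direction $R\in\mathcal I_N$.

*Step 1: the derivative depends only on $R/P$.* Additivity gives $\theta(\mathbf P\mathbf P',RP')=\theta(\mathbf P,R)$. If $R/P=R'/P'$, then
$$\theta(\mathbf P,R)=\theta(\mathbf P\mathbf P',RP')=\theta(\mathbf P',R').$$
So $\ell(R/P)=\theta(\mathbf P,R)$ defines a linear form on the ideal $\mathcal J\subset\mathcal O$ of all such fractions. In particular, $\theta$ does not depend on the factorization $(Q_\alpha)$. It therefore descends to a regular function on $\mathcal R_N^\circ\times\mathcal I_N$. That is, $\ell(R/P)$ is a polynomial divided by a monomial in the vertex coefficients of $P$.

*Step 2: high derivatives vanish.* For $G_1,\dots,G_n\in\mathcal R_N$, differentiation in $P$ gives
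$$\partial_{G_1}\cdots\partial_{G_n}\,\ell(R/P)=(-1)^nn!\;\ell(RG_1\cdots G_n/P^{n+1}).\tag{11}$$
To justify each differentiation, put the difference quotient over a common denominator and use the continuity from Step 1 in a higher degree. This is the mechanism behind the hypergeometric equations of [GKZ].

If $G$ vanishes on $S$, then $\partial_G$ annihilates the vertex coefficients. Hence there is $k=k(N)$ such that (11) vanishes whenever at least $k$ of the $G_i$ vanish on $S$.

*Step 3: continuity.* Let $\mathcal O_P$ be the coordinate ring of $X\setminus\{P=0\}$, and put $\mathfrak m_P=\mathfrak m\cap\mathcal O_P$. Let $\mathcal J_P$ be the ideal of fractions $R/P^n$ with $R\in\mathcal I_{nN}$. The graded ring $\bigoplus\mathcal R_N$ is finitely generated. After replacing $P$ by a power, we may therefore assume that $\mathcal O_P$, $\mathfrak m_P$ and $\mathcal J_P$ are generated by fractions with denominator $P$. Step 2 then says that $\ell(\mathfrak m_P^k\mathcal J_P)=0$.

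Since $\mathcal J_P/\mathfrak m_P^k\mathcal J_P=\mathcal J/\mathfrak m^k\mathcal J$, the restriction of $\ell$ to $\mathcal J_P$ extends uniquely to an $\mathfrak m$-adically continuous form $\ell_P$ on $\mathcal J$. Both $\mathcal J_P$ and $\mathcal J_{P'}$ lie in $\mathcal J_{PP'}$, so uniqueness gives $\ell_P=\ell_{PP'}=\ell_{P'}$. The $\mathcal J_P$ exhaust $\mathcal J$, so $\ell$ itself is continuous.

By the Artin–Rees lemma, $\ell$ extends to a distribution on $\mathcal O$. The derivative of $F_\ell$ in the direction $R$ is $\ell(R/P)$. So $f_N-F_\ell$ is constant on each $P+\mathcal I_N$. ∎

### 6.2. The local ring in case (K)

Put
$$\xi=\frac{1+y}{x},\qquad \eta=\frac{\xi(1+\xi)}{y},\qquad \eta'=y(1+\xi).$$
Then
$$\eta+\eta'=\xi W-1,\qquad \eta\eta'=\xi(1+\xi)^2.\tag{12}$$
The orders of $\xi$ and $\eta$ along $E_1,\dots,E_4$ are $(0,0,1,0)$ and $(0,0,0,2)$. Their supports lie in $2\Delta$ and $3\Delta$. So $\xi\in\mathcal R_2$ and $\eta\in\mathcal R_3$.

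We have $\mathbb C(\xi,\eta)=\mathbb C(x,y)$, and the quadratic equation for $\eta$ given by (12) is irreducible. Hence the monomials $W^i\xi^j\eta^k$ with $k\le1$ and $i+2j+3k\le N$ are independent. There are $1+N(N+1)/2$ of them, so they form a basis of $\mathcal R_N$.

This lets us finish Lemma 3. For $N=2$, the curve $C$ is a double cover of a plane section of the quadric cone with coordinates $(1,W,W^2,\xi)$. It is branched at the six points where that plane meets the irreducible curve $(\xi W-1)^2=4\xi(1+\xi)^2$. By the uniform position theorem, these points have Galois group $\mathfrak S_6$. By [Za], the Jacobian of such a curve has endomorphism ring $\mathbb Z$, so it is simple.

Now put $\tau=1/W$, $p=\eta\tau^3$ and $q=\eta'\tau^3$. They generate the coordinate ring of $X\setminus\{W=0\}$. Their expansions in $\mathbb C[\lambda^{\pm1}][[\mu^{-1}]]$, along the boundary component of $\alpha_3$, begin
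$$\tau=\mu^{-1}+\cdots,\qquad p=-\lambda^{-1}\mu^{-3}+\cdots,\qquad q=(1-\lambda)\mu^{-4}+\cdots.\tag{13}$$
So they vanish at $S$ and generate $\mathfrak m$. By (12),
$$pq=(p+q+\tau^3)(p+q+\tau^2+\tau^3)^2\in\mathfrak m^3.$$
Hence the completion $\widehat{\mathcal O}$ is topologically spanned by
$$\tau^ip^k\quad(i,k\ge0),\qquad \tau^iq^k\quad(i\ge0,\ k\ge1).\tag{14}$$

**Lemma 6.** *In both cases, for every distribution $\ell$ there is $a_\ell\in\mathcal H$ with $\operatorname{tr}_Na_\ell=F_\ell\circ\chi$ for all $N$. The $a_\ell$ and the centre of $\mathfrak g$ span $\mathcal H$.*

*Proof.* In case (D), distributions are the finite combinations of Taylor coefficients at the torus-fixed points of $X$. The Taylor coefficients of $\log P_\rho$ there are the traces of the $H_{\sigma,m}$. The term $N\log P_0$ contributes multiples of the trivial loop.

In case (K), the monomials (14) have linearly independent leading terms, by (13). So the coefficients of $\lambda^i\mu^{-m}$ separate the elements of $\widehat{\mathcal O}$. By linear duality, they span all distributions. By (5), the corresponding coefficients of $\log P_\rho$ are those of $-\operatorname{tr}L(\lambda)^m/m$. Thus $1$ and the $a_\ell$ span $\mathcal H$.

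It remains to check that $\mathcal H$ contains the centre in case (K). Expanding $\log Q_{\rho,\alpha_5}(t)=\log\det(1+tc^{-1})$ at $t=0$ and $t=\infty$ expresses each $\operatorname{tr}c^{k}$ as some $F_\ell$ plus a multiple of $N$. ∎

### 6.3. Proof of Theorem B

Traces of elements of $\mathcal H$ are functions on $B_N$. By A(2) and §2.2, $\mathcal H$ is abelian.

Let $H\in\mathcal H$ be noncentral, and suppose $\{H,a\}=0$. For all large $N$, $\operatorname{tr}_NH$ is not a Casimir. By A(3) and Lemma 4, $\operatorname{tr}_Na=f_N\circ\chi$ with $f_N$ regular.

Under direct sums of local systems, traces add and spectral data multiply. Since $\chi$ is dominant, the $f_N$ satisfy the hypothesis of Proposition 5. So for some $\ell$, the traces of $a-a_\ell$ depend only on the boundary monodromies, and are Casimirs. Hence $a-a_\ell$ is central, and $a\in\mathcal H$ by Lemma 6. ∎

## 7. Proof of Theorem C

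### 7.1. The flow and the map

The assertion about $D$ in C(1) is Theorem A. By [Ko], $\Phi$ preserves $\chi$. It therefore acts birationally, hence biregularly, on the generic $\operatorname{Pic}^{g-1}(C)$. Its linear part $\varphi$ fixes the nonzero tangent vector $D$. So $\ker(\varphi-1)$ has positive dimension, and $\varphi=1$ by Lemma 3.

### 7.2. Trace integrals and their degrees

The kernel of $D$ on $A_\natural$ is the centralizer of $\pi(h)$, so it equals $\mathcal H$ by Theorem B.

Give the monomials (14) weight $i+2k$. Let $\mathcal H_m$ be spanned by $1$ and those $a_\ell$ for which $\ell$ vanishes on the monomials of weight greater than $m$. The value $\ell(1)$ does not affect $F_\ell$. Thus
$$\mathcal H=\bigcup_m\mathcal H_m,\qquad \dim\mathcal H_m\le\sum_{j=0}^m\bigl(2\lfloor j/2\rfloor+1\bigr).\tag{15}$$
We construct this many independent elements from two expansions of $\log P_\rho$. Below, $\doteq$ means equality up to the $N$-th power of a fixed rational function.

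We measure lengths in the Cayley tree. For $i,i'\in\{0,1\}$, the element $u^iv^nu^{-i'}$ moves the midpoint of the edge $[1,u]$ by at most $|n|+1$. The cyclic length of a product is at most the sum of the displacements of its factors. When all $n\ne0$, equality holds exactly when there is no backtracking: the $i'$ of each factor must differ from the $i$ of the cyclically next one.

*First expansion.* A Schur complement in (4) gives
$$P_\rho\doteq\det(1-yv^{-1})\,\det\Bigl(1+\frac y{1+x}\Bigl[-xv+\sum_{n\ge0}y^n(u-x)v^{-n}(u^{-1}+v^{-1}u^{-1}-x)\Bigr]\Bigr).$$
Expand the logarithm in $y$. Each term has displacement at most twice its order in $y$. The first determinant contributes only powers of $v$, of length equal to their order. In the second, equality holds only for the terms $v$, $uv^{-1}u^{-1}$ and $v^{-1}u^{-1}$ of order one.

So the coefficient of $y^j$ has length at most $2j$. By the backtracking rule, its words of length $2j$ consist of $k$ blocks $c^{-1}=v\cdot uv^{-1}u^{-1}$ and $j-2k$ blocks $v^{-1}u^{-1}$, where $0\le k\le j/2$. Each such word has as coefficient a nonzero constant times $x^{j-k}(1+x)^{-j}$. These functions are independent, so a linear form on $\mathbb C(x)$ isolates any one value of $k$.

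The orders of $\tau,p,q$ in $y$ are $1,2,4$. Hence the resulting elements lie in $\mathcal H_j$.

*Second expansion.* Put $x=1/\epsilon$ and $y=s/\epsilon$. Eliminate the $(3,1)$ entry of $K$ and rescale a row and a column. This gives $P_\rho\doteq\det(1-\epsilon GT)$, where
$$G=\frac1{1+s}\begin{pmatrix}1&-s\\1&1\end{pmatrix},\qquad T=\begin{pmatrix}u&v^{-1}+u^{-1}v^{-1}\\ -v/s&(1+\epsilon/s)\,vu^{-1}v^{-1}\end{pmatrix}.$$
Apply the same argument to the edge $[1,v]$. The coefficient of $\epsilon^j$ has length at most $2j$. Its words of that length consist of $k$ blocks $c=u\cdot vu^{-1}v^{-1}$ and $j-2k$ blocks $u^{-1}v^{-1}$. Their coefficients are nonzero constants times $s^k(1+s)^{-j}$. The orders of $\tau,p,q$ in $\epsilon$ are $1,4,2$, so isolating $k$ again gives elements of $\mathcal H_j$.

Count $k=0$ only once. We obtain $2\lfloor j/2\rfloor+1$ elements of $\mathcal H_j$ whose parts of length $2j$ have disjoint nonempty supports. Indeed, each of their longest words has $2k$ positive letters. For $k>0$, words of the first family contain $vu$ but not $uv$, and words of the second contain $uv$ but not $vu$.

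By (15), these elements form a basis of $\mathcal H$. This proves C(2), and also the following fact:

$(*)$ *Every nonzero trace integral involves a cyclic word that does not contain both $uv$ and $vu$.*

*Remark.* The completeness question is phrased in [Ar] in terms of $\pi(\mathbb C\langle h,c^{\pm1}\rangle)$. That space does not consist of integrals: the component of $\pi(D(hc))$ of bidegree $(1,1)$ is $\pi(uvc)-\pi(uv)\ne0$. The correct space is $\mathcal H$.

### 7.3. Integrals in $A$

Write $\ker D=\mathbb C[c^{\pm1}]\oplus I$, where $I$ consists of the integrals supported outside $\langle c\rangle$. Let $a,a'\in I$. Then $\pi(ac^ka'c^{-j})$ is a trace integral.

The stabilizer of either end of the axis of $c$ is $\langle c\rangle$. So the cancellation in each word of this integral is bounded independently of $j$ and $k$. For large $j,k$, every word therefore contains both $c$ and $c^{-1}$, and the integral vanishes by $(*)$.

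Take a general matrix representation. The eigenvalues $c_r$ of $c$ are distinct, and in an eigenbasis
$$\sum_{r,s}a_{rs}a'_{sr}\,c_s^kc_r^{-j}=0\qquad(j,k\gg0).$$
Hence $a_{rs}a'_{sr}=0$ for all $r,s$. Taking $a'=a$ gives $a_{rr}=0$. It follows that $\operatorname{tr}(aa'')=0$ for every $a''\in\ker D$, and in particular for all powers of $a$. So $a$ is nilpotent on generic matrices.

Generic matrices and their inverses lie in a division algebra [Am]. Thus $a$ vanishes in every finite-dimensional representation, and $a=0$ by residual finiteness. This proves C(3).

### 7.4. Symmetries

Let $\delta$ be a derivation commuting with $D$. By C(3), $\delta c\in\mathbb C[c^{\pm1}]$. The map $\mathsf w\mapsto\pi(\mathsf w^{-1}\delta\mathsf w)$ is a homomorphism from the free group to $A_\natural$, so it vanishes on the commutator $c$. Since $\pi$ is injective on $\mathbb C[c^{\pm1}]$, we get $\delta c=0$.

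Write $\delta u=u\phi_v$ and $\delta v=-v\phi_u$. The equation $\delta c=0$ becomes
$$(\phi_u-u^{-1}\phi_uu)+(\phi_v-v^{-1}\phi_vv)=0.$$
It says that $(\phi_u,\phi_v)$ is a 1-cycle in the graph of the conjugation action of the free group on itself. The component of $\mathsf w\ne1$ has as fundamental group the centralizer of $\mathsf w$, which is infinite cyclic. So its cycles are the multiples of $(\partial_u\mathsf w,\partial_v\mathsf w)$. The component of $1$ contributes constants. Hence
$$\delta=D_a+\delta_0,\qquad \delta_0u=ru,\quad\delta_0v=sv,$$
with $a\in A_\natural$ and $r,s\in\mathbb C$.

Now $0=[\delta,D]=D_{\pi(\delta h)}$, so $\pi(\delta h)$ is a constant. Abelianize. The function $h$ has a critical point, namely its minimum on the positive quadrant, so the constant is zero. Thus $\delta$ is tangent to the level curves of $h$, and the form
$$\iota_\delta(d\log u\wedge d\log v)=da+r\,d\log v-s\,d\log u$$
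vanishes on them. A general level curve has punctures where $(u,v)$ have orders $(1,0)$ and $(0,1)$. Taking residues there gives $r=s=0$.

So $\delta=D_a$ with $\{a,h\}=0$, and $a\in\mathcal H$. Conversely, all $D_a$ with $a\in\mathcal H$ commute, since $\mathcal H$ is abelian.

It remains to count. By (3), different conjugacy classes in $a$ contribute different words to $D_a$. For a nontrivial cyclic word $\mathsf w$, the derivation $D_{\mathsf w}$ has degree $|\mathsf w|+1$ unless $\mathsf w$ has no positive letters and its letters alternate. The exceptions are $\mathsf w=(u^{-1}v^{-1})^m$, for which the degree is $2m-1$.

Since $Dh=[h,v+u^{-1}]$, we may take $\pi(h^m)$ as the basis element of degree $2m$ with $k=0$. Its only longest word is $(u^{-1}v^{-1})^m$, and it contains words of length $2m-1$. So $D_{h^m}$ has degree $2m$. The other $2\lfloor m/2\rfloor$ basis elements of degree $2m$ give derivations of degree $2m+1$ with independent leading parts. Therefore
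$$\dim S_{2m+1}=m+2\lfloor m^2/4\rfloor,\qquad \dim S_{2m+2}=\dim S_{2m+1}+1,$$
and $S_0=0$. These are the formulas in C(4). ∎
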